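\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Planar extensions of finite mass]{The Bernoulli property and entropy of piecewise M\"obius interval maps with planar extensions of finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the theorem of Calta, Kraaikamp and Schmidt that deduces ergodicity of a piecewise M\"obius interval map from a planar extension. First, we replace their uniform bounds on the fibers by finiteness of the total mass, and we weaken their ``bounded non-full range'' condition. The map is then exact, with Bernoulli planar natural extension, if and only if it neither preserves nor exchanges the two sides of a point. Second, when the branches lie in a Fuchsian lattice, the mass times Rohlin's entropy integral is a whole multiple of the volume of the unit tangent bundle. For ergodic maps satisfying a non-crossing condition the multiple is one. As an application, we prove the entropy--volume conjecture of the same authors for their $\alpha$-continued fractions of the $(3,n,\infty)$ triangle groups.
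\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical overview}
In 1977, Nakada, Ito and Tanaka \cite{NIT} realized the natural extension of the regular continued fraction map on the unit square, with invariant measure $d\mu=(1+xy)^{-2}dx\,dy$. Planar models have since become a standard tool for continued fraction maps, notably for Nakada's $\alpha$-continued fractions \cite{N,KSS}. Arnoux and Schmidt \cite{ASnat} showed that for a uniformly expanding map, a compact planar domain of bijectivity of positive measure gives the natural extension.

Ergodic properties have usually come from the general theory of interval maps. Rychlik \cite{Ry} treats uniformly expanding maps for which $1/|T'|$ has bounded variation. Zweim\"uller \cite{Z} allows indifferent fixed points, assuming Adler's distortion condition and finitely many images of branches. Ledrappier \cite{L} starts instead from an absolutely continuous invariant measure of positive exponent, for a map with finitely many branches, and obtains the weak Bernoulli property from unstable manifolds in the natural extension. Dobbs \cite{D} constructs such manifolds for ergodic measures of finite positive exponent for further classes of maps.

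Planar models also relate entropy to hyperbolic volume. Let $T$ be an ergodic expanding map whose branches generate a Fuchsian lattice $\Gamma$, with planar domain $\Omega$. Arnoux and Schmidt \cite{AScomm} showed that $h(T)\mu(\Omega)$ is at least the volume of the unit tangent bundle of $\Gamma\backslash\mathbb H$. Equality holds exactly when the planar map is a first return map of the geodesic flow.

\subsection{Motivation, two main results}\label{ss:motivation}
Our starting point is the first main theorem of Calta, Kraaikamp and Schmidt \cite[Theorem~3.6]{CKS}. It concerns a piecewise M\"obius map $T$ with a planar extension $\Omega$ for which
\begin{enumerate}
\item[(A)] the lengths of the vertical fibers are bounded away from $0$ and $\infty$;
\item[(B)] the fibers stay a definite distance from the curve $y=-1/x$;
\item[(C)] over some full cylinder, the image of each fiber fills a proportion of its target fiber that is bounded away from $0$ and $1$;
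\item[(D)] the orbits of the endpoints of the non-full cylinders avoid the interior of some full cylinder (\emph{bounded non-full range}).
\end{enumerate}
The conclusions are that $\mu(\Omega)$ is finite, that $T$ is eventually expansive and ergodic, and that $\Omega$ gives the natural extension.

Our first main result is Theorem~\ref{t:main}. In place of (A)--(C) it asks only that $\mu(\Omega)$ be finite and that almost every fiber have positive length. In place of (D) it lets the orbits enter the full cylinder, provided that they first do so at finitely many points. Unlike (D), this is automatic when only finitely many cylinders are non-full. The conclusion is also stronger: $T$ is exact and the planar system is Bernoulli, unless $T$ preserves or exchanges the two sides of a point. That exception cannot occur under (D), nor when there are two full cylinders. We also recover eventual expansivity without (C). Examples in \S\ref{ss:examples} show that neither the exception nor the finiteness of the set of entry points can be omitted, even under (A)--(C).

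No expansion, distortion or integrability condition is assumed, and there may be infinitely many branches. Thus the results of \cite{Ry,Z,L,D} do not apply in this generality. The proof does follow Ledrappier's strategy, with the planar extension supplying the estimates that those hypotheses usually provide.

Our second main result, Theorem~\ref{t:volume}, adds the value of the entropy to these conclusions. It refines the inequality of \cite{AScomm} to an integrality statement, and gives a geometric condition under which ergodicity forces equality. We apply it to the maps $T_{n,\alpha}$ for which the theorem of \cite{CKS} was designed, and find
\[
h(T_{n,\alpha})\,\mu(\Omega_{n,\alpha})=\frac{2(2n-3)\pi^2}{3n}\qquad(n\ge3,\ 0<\alpha<1).
\]
This is \cite[Conjecture~8]{CKScont}. It is proved there for $n=3$, and we know of no earlier proof for larger $n$.

\medskip\noindent{\bf Convention.} Relations between measurable sets or functions are understood up to null sets. We write $|B|$ for the Lebesgue measure of $B\subset\mathbb R$.

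\subsection{Outline}
Notation and quoted results are in \S\ref{s:back}. The two main results are stated and proved in \S\ref{s:main} and \S\ref{s:volume}. The application is in \S\ref{s:app}.

\section{Background}\label{s:back}

\subsection{Interval maps and their planar extensions}
Let $I$ be a bounded open interval. A \emph{piecewise M\"obius map} $T$ of $I$ is given by at most countably many disjoint open intervals $K_\beta\subset I$, the \emph{cylinders}, which cover almost all of $I$. On $K_\beta$ the map agrees with a real M\"obius transformation $M_\beta$, its \emph{branch}, and $T(K_\beta)\subset I$. We leave $T$ undefined off the cylinders. A point of $K_\beta$ has \emph{digit} $\beta$, and $K_\beta$ is \emph{full} if $T(K_\beta)=I$.

A \emph{cylinder of rank $n$} is a nonempty set $K_{\beta_0}\cap\dots\cap T^{-(n-1)}K_{\beta_{n-1}}$. It is an open interval on which $T^n$ is M\"obius. The map is \emph{eventually expansive} if $\inf|(T^n)'|>1$ for some $n$.

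For a M\"obius transformation $M$ put
\[
\cT_M(x,y)=\big(M\cdot x,\,-1/(M\cdot(-1/y))\big).
\]
This is the diagonal action on the pair $x$, $\xi=-1/y$. It preserves the measure $d\mu=(1+xy)^{-2}dx\,dy=(x-\xi)^{-2}dx\,d\xi$. For $p=(x,y)$ let
\[
w(p)=\frac{y}{1+xy}=\frac1{x-\xi}.
\]
If $M\cdot x=(ax+b)/(cx+d)$, then $M'(x)\,w(\cT_Mp)=(c\xi+d)/((cx+d)(x-\xi))$. That is,
\begin{equation}\label{e:w}
M'(x)\,w(\cT_Mp)=w(p)-\frac1{x-M^{-1}\cdot\infty}.
\end{equation}

Let $\cT=\cT_{M_\beta}$ on $K_\beta\times\mathbb R$. A \emph{planar extension} of $T$ is a Borel set $\Omega\subset I\times\mathbb R$ on which $\cT$ is bijective up to null sets. \emph{We always assume that $0<\mu(\Omega)<\infty$.} Then $\mu'=\mu|_\Omega/\mu(\Omega)$ is $\cT$-invariant, and its marginal $\nu$ is $T$-invariant. Here
\[
d\nu=\frac{\rho(x)\,dx}{\mu(\Omega)},\qquad \rho(x)=\int_{\{y\,:\,(x,y)\in\Omega\}}\frac{dy}{(1+xy)^2}.
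\]
After removing a null set, we may assume that $\cT$ is a true bijection of $\Omega$, and that any given almost sure property holds along all orbits. In particular, $w$ and $\rho$ are finite and nonzero on $\Omega$. For $p\in\Omega$ and $j\in\mathbb Z$ we write $p_j=(x_j,y_j)=\cT^jp$.

\subsection{The Jacobian}
On $X=\{0<\rho<\infty\}$ define
\[
J=|T'|\,\frac{\rho\circ T}{\rho},\qquad J_n=\prod_{j=0}^{n-1}J\circ T^j=|(T^n)'|\,\frac{\rho\circ T^n}{\rho}.
\]
If $B\subset X$ lies in a cylinder of rank $n$, a change of variables gives
\begin{equation}\label{e:jac}
\int_BJ_n\,d\nu=\nu(T^nB)\le1.
\end{equation}
Invariance of $\nu$ says that
\begin{equation}\label{e:transfer}
\sum_{x\in X,\ Tx=u}1/J(x)=1\quad\text{for $\nu$-almost every $u$}.
\end{equation}
In particular $J\ge1$. The ergodic theorem for nonnegative functions, applied to $\cT$ and to $\cT^{-1}$, shows that for almost every $p\in\Omega$ the limits
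\begin{equation}\label{e:lambda}
\lambda(x)=\lim_{n\to\infty}\tfrac1n\log J_n(x)=\lim_{n\to\infty}\tfrac1n\log J_n(x_{-n})\in[0,\infty]
\end{equation}
exist and agree. Both equal the conditional expectation of $\log J$ given the invariant sets.

\subsection{Natural extensions, exactness, Bernoulli systems}\label{ss:ergodic}
See \cite{Ro} for this paragraph. The planar system is the \emph{natural extension} of $(T,\nu)$ when the functions $p\mapsto x_{-n}$, $n\ge0$, generate the Borel sets of $\Omega$. In that case $\cT$ is ergodic if and only if $T$ is. If the partition into cylinders generates and has finite entropy, then Rohlin's formula gives
\begin{equation}\label{e:rohlin}
h(T)=\int\log J\,d\nu .
\end{equation}
The map $T$ is \emph{exact} if the tail algebra $\bigcap_nT^{-n}\mathscr B$ is trivial, where $\mathscr B$ denotes the Borel sets of $I$.

Suppose that $T$ is exact and that $\nu_1=g\nu$ is a probability measure. By reverse martingale convergence,
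\begin{equation}\label{e:exact}
\|T^n_*\nu_1-\nu\|=\big\|\mathbb E(g\mid T^{-n}\mathscr B)-1\big\|_{L^1(\nu)}\longrightarrow0 .
\end{equation}

The digit process is \emph{weak Bernoulli} if $\sum_{P,Q}|\mu'(P\cap Q)-\mu'(P)\mu'(Q)|\to0$ as $n\to\infty$, uniformly in $m$. Here $P$ runs over the sets specified by the digits of $x_{-m},\dots,x_{-1}$, and $Q$ over those specified by the digits of $x_n,\dots,x_{n+m}$. A finite-valued weak Bernoulli process is isomorphic to a Bernoulli shift \cite{FO}. A system generated by an increasing sequence of Bernoulli factors is Bernoulli, possibly of infinite entropy \cite{O}. Merging all but finitely many digits, we see that a system generated by a countable-valued weak Bernoulli process is Bernoulli.

\subsection{Geodesic flow}\label{ss:flow}
Identify $p=(x,y)$ with the geodesic of the upper half-plane $\mathbb H$ running from $\xi=-1/y$ to $x$. Give a unit vector tangent to this geodesic the coordinates $(p,s)$, where $e^{-s}$ is the Euclidean diameter of the horocycle at $x$ through its base point. The geodesic flow is translation in $s$. An element $\gamma\in\mathrm{PSL}_2(\mathbb R)$ acts by
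\[
\gamma(p,s)=(\gamma p,\ s-\log\gamma'(x)),\qquad\text{where }\gamma p=\cT_\gamma p .
\]
Liouville measure is $d\mu\,ds$. With this normalization, which is that of \cite{CKS}, the unit tangent bundle of $\Gamma\backslash\mathbb H$ has volume $\vol(\Gamma)=\pi\cdot\mathrm{area}(\Gamma\backslash\mathbb H)$. For the modular group this is $\pi^2/3$. A \emph{lattice} is a Fuchsian group with $\vol(\Gamma)<\infty$. For a lattice, the geodesic flow on the quotient is ergodic \cite{H}.

\section{Finite entry and finite mass: the Bernoulli property}\label{s:main}

\subsection{Statement of the first main result}

\subsubsection{Finite entry and splitting}
Let $E$ be the set of endpoints of the intervals $T(K_\beta)$. Given a full cylinder $K$, follow the orbit $e,Te,T^2e,\dots$ of each $e\in E$ for as long as it is defined, and record its first point in $K$, if there is one. Let $E_K$ be the set of recorded points.

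\begin{Def}
The map $T$ has \emph{finite entry} if $E_K$ is finite for some full cylinder $K\ne I$. It \emph{splits} at $z\in I$ if it maps each of the two components of $I\setminus\{z\}$, the \emph{sides} of $z$, into itself, or maps each into the other.
\end{Def}

Bounded non-full range gives $E_K=\emptyset$ for some full $K$. If only finitely many cylinders are non-full, then $E$ is finite, and hence so is every $E_K$.

\begin{Lem}\label{l:nosplit}
Suppose that $\rho>0$ almost everywhere on $I$. If $T$ has two full cylinders, or a full cylinder $K\neq I$ with $E_K=\emptyset$, then $T$ does not split.
\end{Lem}

\begin{proof}
Suppose that $T$ splits at $z$. A cylinder not containing $z$ has its image on one side of $z$. So a full cylinder $K$ must contain $z$, and there is at most one. If the image of another cylinder meets $K$, then it has an endpoint in $K$. Thus $E_K=\emptyset$ would make $T^{-1}K$ a proper subinterval of $K$, contrary to the invariance of $\nu$.
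\end{proof}

\subsubsection{The theorem}

\begin{Thm}\label{t:main}
Let $T$ be a piecewise M\"obius map of a bounded interval $I$, with a planar extension $\Omega$. Suppose that
\begin{enumerate}
\item[a)] $\mu(\Omega)<\infty$, and almost every vertical fiber has positive Lebesgue measure;
\item[b)] $T$ has finite entry.
\end{enumerate}
Then
\begin{enumerate}
\item[i.)] $(\cT,\Omega,\mu')$ is the natural extension of $(T,I,\nu)$;
\item[ii.)] if $\rho$ is bounded away from $0$ and $\infty$, then $T$ is eventually expansive;
\item[iii.)] $T$ is ergodic if and only if no $z\in I$ has both of its sides invariant;
\item[iv.)] the following are equivalent: $T$ does not split; $T$ is exact; the digit process is weak Bernoulli; $(\cT,\Omega,\mu')$ is Bernoulli.
\end{enumerate}
For \emph{(i)}, hypothesis \emph{(b)} can be replaced by the existence of a full cylinder other than $I$.
\end{Thm}

With Lemma~\ref{l:nosplit} this gives the following.

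\begin{Cor}\label{c:main}
Assume \emph{(a)}. Suppose that $T$ has more than one cylinder and bounded non-full range, or that it has at least two full cylinders and only finitely many non-full ones. Then $T$ is exact, and the planar system is its natural extension and is Bernoulli.
\end{Cor}

Conditions (A) and (B) of \S\ref{ss:motivation} bound $\rho$ away from $0$ and $\infty$, as noted in the proof of \cite[Proposition~3.7]{CKS}, and (C) rules out a single cylinder. So these statements contain \cite[Theorem~3.6]{CKS}. The second case of the corollary needs no information on any orbit. For example, it applies at once to the planar domains \cite{KSS} of Nakada's maps for all $0<\alpha\le1$. The conclusion is known for those maps, but its derivation in \cite{CKS} also uses matching and quilting.

\subsection{Natural extension}
We first determine exactly when a planar extension of finite mass is the natural extension. This does not use (a) or (b), beyond our standing assumption on $\mu(\Omega)$. Call $T$ \emph{nowhere invertible} if there is no Borel set $A$ with $\nu(A)>0$ and $TA\subset A$ on which $T$ is injective.

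For $p\in\Omega$, let $W_n(p)$ be the image under $T^n$ of the rank $n$ cylinder containing $x_{-n}$. These are decreasing open intervals containing $x$. Let $\psi_n=\psi_{p,n}$ be the M\"obius transformation inverse to this branch of $T^n$, and put $\kappa_n(p)=1/(x-\psi_n^{-1}\cdot\infty)$. Comparing the value at $x$, the derivative at $x$ and the pole, we have
\begin{equation}\label{e:psi}
\psi_n(x+t)=x_{-n}+\frac{\psi_n'(x)\,t}{1+\kappa_n(p)\,t}.
\end{equation}

\begin{Prop}\label{p:natext}
The following are equivalent:
\begin{enumerate}
\item $T$ is nowhere invertible;
\item $\lambda>0$ holds $\nu$-almost everywhere;
\item the planar system is the natural extension of $(T,\nu)$.
\end{enumerate}
When they hold, $\psi_{p,n}'(x)\to0$ and $\kappa_n(p)\to w(p)$ in $\mu'$-measure. Moreover, the set of points with any given infinite sequence of digits is then $\nu$-null, and the partition into cylinders generates.
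\end{Prop}

\begin{proof}
Assume (1). On the invariant set $A=\{\lambda=0\}$ the integral of $\log J\ge0$ vanishes, so $J=1$ there. Remove a null set so that $TA\subset A\subset X$. By \eqref{e:jac},
\[
\sum_\beta\nu\big(T(A\cap K_\beta)\big)=\nu(A)\le\nu(TA).
\]
Hence the set $N$ of points with two preimages in $A$ is $\nu$-null. Now $T$ is injective on the forward invariant set $A\setminus\bigcup_{n\ge0}T^{-n}N$. Thus $\nu(A)=0$, which is (2).

Assume (2). By \eqref{e:lambda}, $J_n(x_{-n})\to\infty$ almost everywhere. We have
\[
|\psi_n'(x)|\,\big(1+|w(p_{-n})|\big)=\frac{\rho(x)}{J_n(x_{-n})}\cdot\frac{1+|w(p_{-n})|}{\rho(x_{-n})}.
\]
The last factor is finite, and its distribution does not depend on $n$. So the product tends to zero in measure. By \eqref{e:w}, $w(p)-\kappa_n(p)=\psi_n'(x)\,w(p_{-n})$, and both asserted limits follow. Each $\kappa_n$ is a function of $x_{-n}$. Therefore $w$, and with it $y$, is measurable with respect to $(x_{-n})_{n\ge0}$. This is (3).

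Assume (3), and let $T$ be injective on $A$, where $TA\subset A$. Then $T^{-1}A=A$ up to a $\nu$-null set. So, on the part of $\Omega$ above $A$, every $x_{-n}$ is a Borel function of $x$, and by (3) so is $y$. A graph has $\mu$-measure zero. Thus $\nu(A)=0$, which is (1).

Finally, let $Q$ be the set of points with a given sequence of digits. Then $\int_QJ_n\,d\nu\le1$ for all $n$, while $J_n\uparrow\infty$. So $\nu(Q)=0$. Each such $Q$ is an interval, so only countably many have more than one point. Hence the digits separate points off a null set, and the partition generates.
\end{proof}

\emph{From here to the end of \S\ref{ss:bern} we assume \emph{(a)}}, so that $\nu$ is equivalent to Lebesgue measure on $I$. We fix a full cylinder $K\ne I$, with branch $M$. Note that $M^2$ is not the identity, since $M^{-2}I\subset K$.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Suppose that $T$ is injective on $A$, where $TA\subset A$. Since $T^{-1}A=A$, for almost every $x\in A$ the point $M^{-1}\cdot Tx$ lies in $A$. It has the same image as $x$, so it equals $x$. Thus $T=M$ almost everywhere on $A$. Since $M^2$ is increasing on $M^{-2}I$, almost every $T^2$-orbit in $A$ is monotone. By Poincar\'e recurrence, almost every point of $A$ is then fixed by $M^2$. So $A$ is null, and Proposition~\ref{p:natext} applies.
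\end{proof}

\subsection{Eventual expansivity}
\emph{To the end of \S\ref{ss:bern} we also assume that $E_K$ is finite.}

Let $S$ be the first return map of $T$ to $K$. It is a piecewise M\"obius map of $K$. Its cylinders, the \emph{return cylinders}, are the $T$-cylinders with digits $\beta_0,\dots,\beta_R$, where $R\ge1$ and $K_{\beta_i}=K$ exactly for $i=0$ and $i=R$. On such a cylinder $S=T^R$. The first return map of $\cT$ to $\Omega_K=\Omega\cap(K\times\mathbb R)$ is a planar extension of $S$. The Jacobian of $S^n$ is at least $J_n$, so $S$ also satisfies the conditions of Proposition~\ref{p:natext}.

\begin{Lem}\label{l:images}
The image under $S$ of each return cylinder has its endpoints in the finite set $E_K\cup\partial K$.
\end{Lem}

\begin{proof}
The image is $V_R\cap K$, where $V_1=I$ and $V_{i+1}=T(V_i\cap K_{\beta_i})$ for $1\le i<R$. An endpoint of $V_{i+1}$ either lies in $E$, or is the image of an endpoint of $V_i$ that lies in $K_{\beta_i}\ne K$. By induction, every endpoint of $V_R$ has the form $T^je$ with $e\in E$, $j\ge0$, and $e,\dots,T^{j-1}e\notin K$. If it lies in $K$, then it belongs to $E_K$.
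\end{proof}

The last step of the next proof is the argument of \cite[Proposition~3.7]{CKS}. The first step replaces hypothesis (C).

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $K^{(k)}=M^{-k}I$, a cylinder of rank $k$. By Proposition~\ref{p:natext} these nested intervals shrink to a point $z\in\overline I$, which is fixed by $M$. By the mean value theorem, $|K^{(k+1)}|/|K^{(k)}|\to1/|M'(z)|$. So $|M'(z)|\ge1$, and we claim that the inequality is strict.

Suppose first that $z\in I$. If $|M'(z)|=1$, then $M^2$ is parabolic. The poles of $M^{-2k}$ then tend to $z$, which is impossible because $M^{-2k}I$ is bounded.

Suppose next that $z\in\partial I$. The interval $K^{(2)}$ is a return cylinder, and $K^{(2)}\cap S^{-1}K^{(k)}=K^{(k+1)}$ has smaller measure than $K^{(k)}$. As $S$ preserves $\nu|_K$, each $K^{(k)}$ meets the image of some other return cylinder. There are finitely many images, so a single return cylinder $Z\neq K^{(2)}$ serves for all $k$. Then $z$ is an endpoint of $SZ$, and $K^{(k)}\subset SZ$ for large $k$. Since $S'$ is bounded on $Z$, the bounds on $\rho$ give $c>0$ such that, for large $k$,
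\[
\nu(K^{(k)})\ge\nu(K^{(k+1)})+\nu(Z\cap S^{-1}K^{(k)})\ge\nu(K^{(k+1)})+c\,\nu(K^{(k)}).
\]
So $|K^{(k)}|$ decays exponentially, and the claim follows.

By the chain rule, $\sup_I|(M^{-k})'|\to0$. Fix $k$ with $J_k\ge2$ on $K^{(k)}$. Let $L>1$ be an upper bound for $J$ on $K$. Since $K$ is full, \eqref{e:transfer} gives $1/J\le1-1/L$ off $K$. If $x\notin K^{(k)}$, then one of $x,\dots,T^{k-1}x$ lies outside $K$. Hence $J_k\ge\vartheta$ almost everywhere, for some $\vartheta>1$. It follows that $|(T^{kl})'|\ge\vartheta^l\inf\rho/\sup\rho$ almost everywhere, and so throughout each cylinder of rank $kl$. For large $l$ this bound exceeds $1$.
\end{proof}

\subsection{Unstable intervals}
The next lemma is in the spirit of the lifting of measures to Hofbauer's Markov extension \cite{Ho,Ke}. Here \eqref{e:jac} gives a short direct proof.

\begin{Lem}\label{l:unstable}
For almost every $p\in\Omega$, the set $\bigcap_nW_n(p)$ is a neighborhood of $x$.
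\end{Lem}

\begin{proof}
First consider any map that satisfies the conditions of Proposition~\ref{p:natext} and has $E$ finite. Let $Z$ be the rank $n$ cylinder containing $x_{-n}$, and let $K_\beta$ contain $x_{-n-1}$. Then $W_{n+1}(p)=T^n(Z\cap TK_\beta)$. This equals $W_n(p)$ unless $Z$ contains a point of $E$. At most $\#E$ cylinders of rank $n$ do so, and by \eqref{e:jac} each has $\nu(Z\cap\{J_n\ge n^2\})\le n^{-2}$. Thus
\[
\mu'\{p:\ W_{n+1}(p)\ne W_n(p),\ J_n(x_{-n})\ge n^2\}\le\#E/n^2 .
\]
Since $\lambda>0$, almost surely $J_n(x_{-n})\ge n^2$ for large $n$. By the Borel--Cantelli lemma, the sequence of open intervals $W_n(p)$ is almost surely eventually constant.

By Lemma~\ref{l:images}, this applies to $S$. For $p\in\Omega_K$ the corresponding intervals for $S$ are the $K\cap W_m(p)$, where $m$ runs over the times with $x_{-m}\in K$. So the set $G$ of points satisfying the lemma contains $\Omega_K$. It is forward invariant, because $W_{n+1}(\cT p)=T(W_n(p)\cap K_\beta)$ when $x\in K_\beta$. Hence it is invariant.

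It remains to see that almost every forward orbit visits $K$. The set $N$ of points whose orbits do not is forward invariant, hence invariant. So $M^{-1}N\subset N\cap K=\emptyset$ up to a null set, and $N$ is null.
\end{proof}

Let $r(p)>0$ be the largest $r\le1/(2|w(p)|+2)$ with $(x-r,x+r)\subset\bigcap_nW_n(p)$, and let $B(p)$ be this interval. For a Borel function $F$ on $I\times\mathbb R$ with finitely many values, put
\[
\delta_n^F(p)=\frac{\big|\{u\in B(p):\ F(\psi_{p,n}u,\,y_{-n})\ne F(p_{-n})\}\big|}{|B(p)|}.
\]
We regard a function on $I$ as a function on $I\times\mathbb R$ that is independent of $y$.

\begin{Lem}\label{l:density}
For every such $F$, we have $\int\delta_n^F\,d\mu'\to0$.
\end{Lem}

\begin{proof}
For $q=(x,y)$, let $\eta_\epsilon(q)$ be the supremum of $|\{u\in U:F(u,y)\ne F(q)\}|/|U|$ over the open intervals $U$ with $x\in U\subset I$ and $|U|\le\epsilon$. By Lebesgue's density theorem and Fubini's theorem, $\eta_\epsilon\to0$ almost everywhere as $\epsilon\to0$.

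Fix $\epsilon$. By Proposition~\ref{p:natext}, off a set whose measure tends to zero with $n$ we have $|\kappa_n(p)|\,r(p)\le1/2$ and $4r(p)|\psi_n'(x)|\le\epsilon$. For such $p$, \eqref{e:psi} shows that $\psi_nB(p)$ is an interval about $x_{-n}$ of length at most $\epsilon$, and that $|\psi_n'|$ varies on $B(p)$ by a factor of at most $9$. Thus $\delta_n^F(p)\le9\eta_\epsilon(p_{-n})$. By invariance of $\mu'$,
\[
\limsup_{n\to\infty}\int\delta^F_n\,d\mu'\le9\int\eta_\epsilon\,d\mu' .
\]
Now let $\epsilon\to0$.
\end{proof}

\subsection{Ergodicity}
For expanding maps with finitely many branches, ergodic components are finite unions of intervals \cite{LY}. Step~2 below proves an analog of this classical fact.

\begin{Prop}\label{p:step}
Let $f$ be a Borel map from $I$ to a finite set, and suppose that $f\circ T=\sigma\circ f$ for a permutation $\sigma$ of that set. Then either $f$ is constant, or $f$ is constant on each side of some $z\in I$.
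\end{Prop}

\begin{proof}
{\bf Step 1: Local constancy.} For almost every $p$ and almost every $u\in B(p)$, we have $f(u)=\sigma^nf(\psi_nu)$ and $f(x)=\sigma^nf(x_{-n})$. So $\delta_n^f(p)$ is the proportion of $u\in B(p)$ with $f(u)\ne f(x)$, for every $n$. By Lemma~\ref{l:density} this proportion is zero.

Call a maximal open subinterval of $K$ on which $f$ is almost everywhere constant a \emph{plateau}. The plateaus are disjoint, and we have shown that they cover almost all of $K$.

{\bf Step 2: There are finitely many plateaus.} Call a plateau \emph{marked} if its closure meets $E_K\cup\partial K$. Only finitely many are marked. For plateaus $U,V$, write $U\to V$ if $U\cap S^{-1}V\ne\emptyset$. By Poincar\'e recurrence, every plateau lies on a cycle of this directed graph.

Suppose that $U\to V$ with $V$ unmarked. Choose a return cylinder $Z$ such that $S(U\cap Z)$ meets $V$. By Lemma~\ref{l:images}, $\overline V$ contains neither endpoint of $SZ$, so $\overline V\subset SZ$. On $Z$, the functions $f\circ S$ and $f$ differ by a fixed power of $\sigma$. Hence $(S|_Z)^{-1}V$, whose closure lies in $Z$, is a plateau. It meets $U$, so it equals $U$. Thus $U$ lies in one return cylinder, $SU=V$, and $V$ is the only successor of $U$.

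A cycle of unmarked plateaus would therefore give an interval whose points all have the same sequence of $S$-digits. Proposition~\ref{p:natext} excludes this. So every unmarked plateau is the end of a path $U_0\to U_1\to\dots\to U_l$ in which $U_0$ alone is marked. Each of $U_0,\dots,U_{l-1}$ has a unique successor. Hence the path is determined by $U_0$ and $l$, and $l$ is less than the length of any cycle through $U_0$. This leaves finitely many possibilities.

{\bf Step 3: Conclusion.} Since $f\circ M=\sigma\circ f$ on $K$ and $MK=I$, we may take $f$ to be a step function on $I$. Its finite set $D\subset I$ of jumps satisfies $M^{-1}D\subset D$. So the increasing map $M^{-2}$ permutes $D$, and therefore fixes each of its points. If $M^{-2}$ had two fixed points in $I$, one would be repelling, and the images of $I$ under its powers would leave every bounded set. But $M^{-2}I\subset I$. Hence $D$ has at most one point.
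\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Apply the proposition to the indicator function of an invariant set, with $\sigma$ the identity. It shows that a nontrivial invariant set is a side of some $z$. The converse is clear.
\end{proof}

\subsection{Exactness and the Bernoulli property}\label{ss:bern}

\begin{Prop}\label{p:exact}
If $T$ does not split, then $T$ is exact.
\end{Prop}

\begin{proof}
We first show that the tail algebra has an atom. Choose $r_0>0$ with $\mu'\{r\ge r_0\}>0$. Since Lebesgue measure on $I$ is absolutely continuous with respect to $\nu$, there is $c>0$ such that $\nu(B)<c$ implies $|B|<r_0$.

If there is no atom, then there is a tail measurable function $f$ with finitely many values whose level sets all have $\nu$-measure less than $c$. Write $f=f_n\circ T^n$. The level sets of $f_n$ have the same $\nu$-measures as those of $f$, and so have length less than $r_0$. But $f(\psi_nu)=f_n(u)$ for almost every $u\in B(p)$, and $|B(p)|=2r(p)$. Hence $\delta^f_n\ge1/2$ on $\{r\ge r_0\}$ for every $n$, contrary to Lemma~\ref{l:density}.

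Let $A$ be an atom. The map $T^{-1}$ is a measure preserving automorphism of the tail algebra modulo null sets. It permutes the finitely many atoms of measure $\nu(A)$, so $T^{-q}A=A$ for some $q\ge1$. Apply Proposition~\ref{p:step} to $f=(1_A,1_A\circ T,\dots,1_A\circ T^{q-1})$, with $\sigma$ the cyclic shift of $\{0,1\}^q$. If $f$ took different values on the two sides of some $z$, then $f\circ T=\sigma\circ f$ would make $T$ split at $z$. So $f$ is constant, and $\nu(A)=1$.
\end{proof}

\begin{Prop}\label{p:wb}
If $T$ is exact, then the digit process is weak Bernoulli.
\end{Prop}

\begin{proof}
Take $F=1_\Omega$, and let $u\in B(p)$. The points $\psi_nu$ and $x_{-n}$ lie in the same cylinder, so
\[
\cT(\psi_nu,\,y_{-n})=(\psi_{n-1}u,\,y_{-n+1}),
\]
where $\psi_0$ is the identity. As $\cT\Omega=\Omega$, it follows that $\delta_n^F(p)$ is nondecreasing in $n$. By Lemma~\ref{l:density} it vanishes for all $n$, almost surely. So for almost every $p$ and almost every $u\in B(p)$, the point $(u,y)$ lies in $\Omega$, and its backward orbit consists of the points $(\psi_nu,y_{-n})$. In particular, it has the same past digits as $p$.

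By Fubini's theorem, almost every horizontal slice of $\Omega$ is therefore, up to a null set, a countable union of sets of positive length, one for each sequence of past digits that occurs. Let $\nu_p$ be the conditional distribution of $x$, given $y$ and the past digits of $p$. It is the normalized restriction of $(1+xy)^{-2}dx$ to one of these sets. Hence $\nu_p\ll\nu$.

With $P$ and $Q$ as in \S\ref{ss:ergodic}, conditioning gives
\[
\sum_{P,Q}\big|\mu'(P\cap Q)-\mu'(P)\mu'(Q)\big|\le\int\|T^n_*\nu_p-\nu\|\,d\mu'(p).
\]
The right side does not depend on $m$. It tends to zero by \eqref{e:exact} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
The two propositions give the first two implications. By (i) and Proposition~\ref{p:natext}, the two-sided digit process generates the planar system. So if this process is weak Bernoulli, then the system is Bernoulli. In that case $T^2$ is ergodic, and $T$ cannot split.
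\end{proof}

\subsection{Two examples}\label{ss:examples}
Define $T_0$ on $(0,1)$ by $T_0x=2x$ for $x<1/2$ and $T_0x=1/x-1$ for $x>1/2$. The two branches act on $y$ by $y\mapsto y/2$ and $y\mapsto1/(1+y)$. So $(0,1)^2$ is a planar extension, and $\nu$ is the Gauss measure.

\begin{Eg}[Splitting occurs]
Let $T$ be the odd extension of $T_0$ to $(-1,1)$. It has three cylinders, of which $(-1/2,1/2)$ is full. The planar extension $(0,1)^2\cup(-1,0)^2$ satisfies (A)--(C), and $T$ has finite entry. Yet both sides of $0$ are invariant. The map $-T$ has the same planar domain and exchanges these sides. By Theorem~\ref{t:main}, it is ergodic but not exact.
\end{Eg}

\begin{Eg}[Finite entry is needed]
For $c>0$, the map $x\mapsto c(1+x)-1$ acts on $y$ by $y\mapsto y/(y+c(1-y))$, a bijection of $(0,1)$. Any two intervals of equal Gauss measure are related by such a map.

The continuous function $\Phi(s)=s^{-1}\prod_{n\ge0}(1+2^{-n}s)$ has $\Phi(1/2)=\Phi(1)$. So there are $1/2<a<b<1$ with $\Phi(a)=\Phi(b)$. Put
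\[
A=\bigcup_{n\ge0}(2^{-n}a,\,2^{-n}b),\qquad B=T_0\big((a,b)\big).
\]
Then $\nu(A)=\log_2\big(b\Phi(b)/(a\Phi(a))\big)=\log_2(b/a)=\nu(B)$. Cut $B$ into intervals whose measures are those of the components of $A$, and send each onto the corresponding component by one of the above maps. Treat the complements in the same way, making one further cut if necessary. This defines a bijection $H$ of $(0,1)$, up to a countable set, with $HB=A$.

Let $Tx=2x$ on $K=(0,1/2)$, and let $T=H\circ T_0$ on $(1/2,1)$. The unit square is a planar extension of $T$ satisfying (A)--(C). The map does not split, since the doubling branch sends parts of every $(0,z)$ to both sides of $z$. However, $T^{-1}A=A$, so $T$ is not ergodic. Here $E_K$ is a sequence tending to $0$. Thus in Theorem~\ref{t:main} it would not suffice that $E_K$ have no accumulation point in $I$.
\end{Eg}

\section{Entropy and volume}\label{s:volume}

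\subsection{Statement of the second main result}
In this section all branches preserve orientation and lie in a lattice $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$.

\begin{Def}
The map $T$ is \emph{non-crossing} for $\Gamma$ if
\begin{enumerate}
\item the stabilizer of $\infty$ in $\Gamma$ is generated by a translation of length at least $|I|$, and contains no branch of $T$;
\item among the $\Gamma$-translates of the geodesics joining $\infty$ to the poles $M_\beta^{-1}\cdot\infty$, no two cross in $\mathbb H$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{t:volume}
Let the branches of $T$ lie in a lattice $\Gamma$. Suppose that $T$ has a planar extension with $0<\mu(\Omega)<\infty$ which is its natural extension. Then
\begin{enumerate}
\item[i.)] there is $k\in\{1,2,\dots,\infty\}$ such that $\displaystyle\mu(\Omega)\int\log J\,d\nu=k\vol(\Gamma)$;
\item[ii.)] if $T$ is non-crossing, then $k\le2$;
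\item[iii.)] if $T$ is non-crossing and ergodic, then $k=1$.
\end{enumerate}
When the partition into cylinders has finite entropy, the integral in \emph{(i)} is $h(T)$.
\end{Thm}

The last sentence follows from \eqref{e:rohlin} and Proposition~\ref{p:natext}. Note that Corollary~\ref{c:main} supplies both the natural extension and the ergodicity required here.

\subsection{Counting orbits}
For a point $g$ of the plane, the set $\Gamma g\cap\Omega$ is a union of $\cT$-orbits. Let $k(g)$ be their number. We consider only those $g$ whose stabilizer in $\Gamma$ is trivial, which excludes a null set.

\begin{proof}[Proof of Theorem~\ref{t:volume}(i)]
Use the coordinates of \S\ref{ss:flow}. Lift $\cT$ to the bijection of $\Omega\times\mathbb R$ that acts as $M_\beta$ above $K_\beta$. One step of this lift decreases $s-\log\rho(x)$ by $\log J(x)\ge0$. By Proposition~\ref{p:natext} and \eqref{e:lambda}, the sums of $\log J$ diverge along orbits in both directions. So each orbit of the lift meets
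\[
Y=\{(p,s)\in\Omega\times\mathbb R:\ 0\le s-\log\rho(x)<\log J(x)\}
\]
exactly once. Consequently, for every $s$,
\[
k(g)=\sum_{\gamma\in\Gamma}1_Y\big(\gamma(g,s)\big).
\]
This is a measurable function on the unit tangent bundle of $\Gamma\backslash\mathbb H$, and it is invariant under the geodesic flow. Hence it equals a constant $k$ almost everywhere. Integrating over a fundamental domain shows that $k\vol(\Gamma)$ is the Liouville measure of $Y$. That measure is $\mu(\Omega)\int\log J\,d\nu$, which is positive.
\end{proof}

\subsection{Non-crossing maps}
We view each orbit as a path through the cusps of $\Gamma$, as is customary for continued fractions and the Farey tessellation \cite{Se}. Paths that belong to the same geodesic run from one of its ends to the other without meeting. The next lemma shows that two of them cannot have vertices on the same side of that geodesic.

\begin{Lem}\label{l:sign}
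Let $T$ be non-crossing. For almost every $g$, if $p,\tilde p\in\Gamma g\cap\Omega$ lie on different $\cT$-orbits, then $w(p)$ and $w(\tilde p)$ have opposite signs.
\end{Lem}

\begin{proof}
Write $g=(u,v)$ and $p_j=\cT^jp=\gamma_jg$, so that $\gamma_{j+1}\gamma_j^{-1}$ is a branch of $T$. The geodesic joining $\gamma_j^{-1}\cdot\infty$ to $\gamma_{j+1}^{-1}\cdot\infty$ is then one of the translates in condition (2). By \eqref{e:w}, the M\"obius transformation $\phi(\zeta)=w(g)-1/(u-\zeta)$ sends $\gamma_j^{-1}\cdot\infty$ to
\[
c_j=\gamma_j'(u)\,w(p_j).
\]
This is a nonzero real number with the sign of $w(p_j)$. Define $\tilde\gamma_j$ and $\tilde c_j$ from $\tilde p$ in the same way.

No $c_i$ equals any $\tilde c_j$. Otherwise $\tilde\gamma_j\gamma_i^{-1}$ would fix $\infty$ and carry a point of $I$ into $I$. By condition (1) it would be the identity, and the two orbits would coincide.

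Let $\theta=|w|/\rho$. For $j>0$, the chain rule gives
\[
\frac{|c_j|}{|c_0|}=J_j(x_0)\,\frac{\theta(p_j)}{\theta(p_0)},\qquad
\frac{|c_{-j}|}{|c_0|}=\frac1{J_j(x_{-j})}\,\frac{\theta(p_{-j})}{\theta(p_0)}.
\]
By Poincar\'e recurrence, we may assume that $\theta(p_j)/\theta(p_0)\in[1/2,2]$ for infinitely many $j$ of each sign. Hence $\sup_{j>0}|c_j|=\infty$ and $\inf_{j<0}|c_j|=0$. The same holds for the $\tilde c_j$.

Now consider the cross ratio
\[
[a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)} .
\]
It is negative if and only if exactly one of $a,b$ lies between $c$ and $d$, that is, if and only if the geodesics $ab$ and $cd$ cross. Since $\phi$ preserves cross ratios, condition (2) gives $[c_j,c_{j+1};\tilde c_i,\tilde c_{i+1}]>0$ for all $i,j$. We also have $[a,b;c,d]\,[b,e;c,d]=[a,e;c,d]$, and similarly in the second pair. Taking products, we find
\begin{equation}\label{e:cross}
[c_0,c_j;\tilde c_i,\tilde c_0]>0\qquad(i<0<j).
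\end{equation}

Suppose that $c_0$ and $\tilde c_0$ have the same sign. By symmetry we may assume that $|c_0|<|\tilde c_0|$. Choose $j>0$ with $|c_j|>|\tilde c_0|$, and $i<0$ with $|\tilde c_i|<|c_0|$. Then $c_0$ lies between $\tilde c_i$ and $\tilde c_0$, while $c_j$ does not. This contradicts \eqref{e:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}(ii) and (iii)]
Three numbers cannot have pairwise opposite signs, so $k\le2$. Suppose that $k=2$. By the lemma, for almost every $g$ the function $w$ is positive along one of the two orbits in $\Gamma g\cap\Omega$, and negative along the other. So $\Omega\cap\{w>0\}$ and $\Omega\cap\{w<0\}$ are $\cT$-invariant. The $\Gamma$-translates of either set cover almost all of the plane, so both have positive measure. Thus the natural extension is not ergodic, and neither is $T$.
\end{proof}

\section{Application: the entropy--volume conjecture for the $(3,n,\infty)$ groups}\label{s:app}

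\subsection{The maps}
Fix $n\ge3$ and $0<\alpha<1$, and let $t=1+2\cos(\pi/n)$. The group $G_n$ is generated by $A\cdot x=x+t$ and $C\cdot x=1-1/x$. On $\mathbb I_\alpha=[(\alpha-1)t,\alpha t)$, the map of \cite{CKSsync} is
\[
T_{n,\alpha}(x)=A^kC^l\cdot x .
\]
Here $l\in\{1,2\}$ is least with $C^l\cdot x\notin\mathbb I_\alpha$, and $k$ is the integer that brings the result back into $\mathbb I_\alpha$.

We use one result about these maps, \cite[Theorem~1]{CKScont}. It states that the domain $\Omega_{n,\alpha}$ constructed there, a planar extension of finite positive mass, gives the natural extension of $T_{n,\alpha}$, and that both systems are ergodic. We need nothing about the shape of this domain.

\begin{Thm}\label{t:conj}
For all $n\ge3$ and $0<\alpha<1$,
\[
h(T_{n,\alpha})\,\mu(\Omega_{n,\alpha})=\vol(G_n)=\frac{2(2n-3)\pi^2}{3n}.
\]
\end{Thm}

It is shown in \cite{CKScont} that this statement, Conjecture~8 there, is equivalent to Conjecture~6 there. The latter asserts that the first pointwise expansive power of $T_{n,\alpha}$ has as natural extension the first return map of the geodesic flow to a cross section.

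\subsection{The maps are non-crossing}
Let $\Delta$ be the closed hyperbolic triangle $\{-\cos(\pi/n)\le\operatorname{Re}z\le1/2,\ |z|\ge1\}$, with angles $\pi/n$, $\pi/3$ and $0$. The reflections in its sides are
\[
\sigma_1z=1-\bar z,\qquad\sigma_2z=-2\cos(\pi/n)-\bar z,\qquad\sigma_3z=1/\bar z .
\]
Each orbit in $\mathbb H$ of the group that they generate meets $\Delta$ exactly once. The stabilizer of a point of $\Delta$, or of its ideal vertex, is generated by the reflections in the sides through that point. Since $A=\sigma_1\sigma_2$ and $C=\sigma_1\sigma_3$, the group $G_n$ is the orientation preserving subgroup. Hence
\[
\vol(G_n)=2\pi\cdot\mathrm{area}(\Delta)=2\pi^2\Big(1-\frac13-\frac1n\Big)=\frac{2(2n-3)\pi^2}{3n}.
\]

The stabilizer of $\infty$ in $G_n$ is generated by $A$, whose translation length is $|\mathbb I_\alpha|$. The pole of $A^kC^l$ is $0$ if $l=1$, and $1$ if $l=2$. This gives condition (1).

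The geodesics from $\infty$ to the two poles are the imaginary axis $\Lambda$ and its image $C\Lambda$. We have $\Lambda=\ell\cup\sigma_3\ell$, where $\ell=\{iy:y\ge1\}\subset\Delta$. The stabilizer of each point of $\ell$ is contained in $\{1,\sigma_3\}$. If $\gamma\Lambda$ meets $\Lambda$, then some $\sigma_3^a\gamma\sigma_3^b$ carries a point of $\ell$ into $\ell$, and so fixes that point. Thus $\gamma\in\{1,\sigma_3\}$ and $\gamma\Lambda=\Lambda$. This gives condition (2).

\subsection{Proof of Theorem~\ref{t:conj}}
Write $T=T_{n,\alpha}$. By Theorem~\ref{t:volume},
\[
\mu(\Omega_{n,\alpha})\int\log J\,d\nu=\vol(G_n).
\]
It remains to check that the partition into cylinders has finite entropy.

The derivative $T'(x)$ is $x^{-2}$ or $(x-1)^{-2}$, so $\log T'$ is bounded below. As $\log J$ is integrable, the function
\[
\varphi=\log T'-\log J=\log\rho-\log\rho\circ T
\]
has integrable negative part. Let $\varphi_N$ be obtained from the last expression by truncating $\log\rho$ at $\pm N$. Then $\int\varphi_N^+\,d\nu=\int\varphi_N^-\,d\nu$ by invariance of $\nu$, and $\varphi_N^\pm\uparrow\varphi^\pm$. So $\varphi$ is integrable, and hence so is $\log T'$.

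On the cylinder with digit $(k,l)$ we have
\[
|k|\,t\le|C^l\cdot x|+t\le T'(x)^{1/2}+1+t .
\]
Thus $\log(1+|k|)$ is $\nu$-integrable. An integer-valued random variable with a finite logarithmic moment has finite entropy, and $l$ takes only two values. So the partition has finite entropy, and $h(T)=\int\log J\,d\nu$. \qed

\end{document}
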